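\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{span}
\newcommand{\tone}{t^{\mathbf 1}}

\title[Effective hard Lefschetz properties]{Effective hard Lefschetz properties, Hodge norms and intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

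\begin{document}

\begin{abstract}
Hu and Xiao determined when a product of nef classes on a compact complex torus has the hard Lefschetz or the Hodge-Riemann property. We compute the best constants in both properties, up to factors depending only on the dimension. In every bidegree, each constant is comparable to the least of finitely many explicit ratios of intersection numbers. The main step holds on every compact K\"ahler manifold: it compares the norms defined by the mixed Hodge-Riemann relations with ordinary Hodge norms, and extends Gurvits' capacity inequality from bidegree $(0,0)$ to all bidegrees. As an application, the pointwise positivity assumption in the hard Lefschetz theorem for semi-positive forms is relaxed to an integrability condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All manifolds below are connected, and cohomology has complex coefficients.

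Let $X$ be a compact K\"ahler manifold of dimension $n$. Fix $p,q\geq 0$ with
$$m:=n-p-q\geq 1 .$$
Let $\alpha=(\alpha_1,\dots,\alpha_m)$ and $\eta$ be real $(1,1)$ classes, and put $\Omega=\alpha_1\cdots\alpha_m$. Following \cite{HX22}, we consider two properties.
\begin{description}
\item[(HL)] The map $\Omega:H^{p,q}(X)\to H^{n-q,n-p}(X)$ is bijective.
\item[(HR)] The Hermitian form
$$Q(\phi,\phi')=c_{p,q}\int_X\Omega\,\phi\,\overline{\phi'},\qquad c_{p,q}=\mathrm i^{q-p}(-1)^{(p+q)(p+q+1)/2},$$
is positive definite on $P^{p,q}=\{\phi\in H^{p,q}(X)\mid \Omega\,\eta\,\phi=0\}$.
\end{description}

Each property comes with a constant. For a K\"ahler class $\beta$, let $\|\cdot\|_\beta$ be the Hodge norm, that is, the $L^2$ norm of harmonic representatives for any K\"ahler metric in $\beta$. Fix a reference K\"ahler class $\omega$ and set
$$\sigma(\Omega)=\inf_{0\neq\phi\in H^{p,q}}\frac{\|\Omega\phi\|_\omega}{\|\phi\|_\omega},\qquad
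\mu(\Omega,\eta)=\max\Big\{0,\ \inf_{0\neq\phi\in P^{p,q}}\frac{Q(\phi,\phi)}{\|\phi\|^2_\omega}\Big\}.$$
Thus HL means $\sigma(\Omega)>0$, and HR means $\mu(\Omega,\eta)>0$.

\begin{ques}\label{ques}
How large are $\sigma(\Omega)$ and $\mu(\Omega,\eta)$ when the classes are nef?
\end{ques}

\subsubsection*{Known results}
For K\"ahler classes both constants are positive, by Timorin \cite{Tim98} in the linear case and by Dinh-Nguy\^en \cite{DN06} and Cattani \cite{Cat08} in general.

Write $[m]=\{1,\dots,m\}$ and $\alpha_I=\sum_{i\in I}\alpha_i$, and let $\nd$ denote the numerical dimension. For nef classes on a compact complex torus, Hu and Xiao \cite[Theorem A]{HX22} proved that HL is equivalent to
\begin{equation}\label{eq hall}
\nd(\alpha_I)\geq |I|+p+q\quad\text{for all nonempty } I\subset[m],
\end{equation}
and that HR holds if moreover $\nd(\eta)\geq p+q$. The bidegrees $(0,0)$ and $(1,1)$ go back to Panov \cite{Pan87}. On any compact K\"ahler manifold, Hu and Xiao deduced HL and HR for semi-positive forms satisfying these conditions at every point \cite[Corollary A]{HX22}.

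Later work has enlarged the scope of the criterion. Hu-Shang-Xiao \cite{HSX23} treated free line bundles, building on de Cataldo-Migliorini \cite{dCM02}. Li-Zheng \cite{LZ26} and Hu \cite{Hu26} gave criteria for nef classes acting on Lefschetz modules, and Hu described the kernel in the first degree where his criterion fails.

These criteria are qualitative. The norm estimates of Cattani-Kaplan-Schmid \cite{CKS86} do give rates of degeneration, but for the positive combinations of a fixed finite set of classes, with constants depending on that set. The closest uniform estimate that we know is Gurvits' inequality \cite{Gur06}, recalled in Theorem \ref{gurvits}, which concerns $p=q=0$.

\subsubsection*{Our results}
We answer Question \ref{ques} on tori, in every bidegree. For a $(k,k)$ class $A$ put
$$\deg A=\int_X A\,\omega^{n-k}\Big/\int_X\omega^n .$$
For nef classes define
$$N(\alpha)=\min_{A,B}\ \frac{\deg(\Omega\cdot A\cdot B)}{\deg A\cdot\deg B}.$$
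Here $A$ runs over the monomials of degree $p$, and $B$ over the monomials of degree $q$, in $\alpha_1,\dots,\alpha_m$. We read $0/0$ as $0$. Define $N(\alpha,\eta)$ by the same formula, with $A$ and $B$ monomials in $\alpha_1,\dots,\alpha_m,\eta$.

\begin{thrmx}\label{thmA}
For every $n$ there is a constant $C_n$ with the following property. Let $X$ be a compact complex torus of dimension $n$, let $\omega$ be any K\"ahler class, and let $\alpha_1,\dots,\alpha_m,\eta$ be nef classes. Then:
\begin{enumerate}
\item $C_n^{-1}N(\alpha)\leq\sigma(\Omega)\leq C_nN(\alpha)$;
\item if $p,q\geq1$, then $C_n^{-1}N(\alpha,\eta)\leq\mu(\Omega,\eta)\leq C_nN(\alpha,\eta)$.
\end{enumerate}
\end{thrmx}

If $pq=0$, every class is primitive and $Q\geq0$. Then $\mu(\Omega,\eta)=\sigma(\Omega)$, and (1) covers both constants.

The condition $N(\alpha)>0$ is equivalent to \eqref{eq hall} (Lemma \ref{positivity}). So the theorem of Hu and Xiao says that $\sigma$ and $N$ have the same zeros. Theorem \ref{thmA} says that they have the same order of magnitude along every degeneration, including degenerations of $\omega$.

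\begin{rmk}
For $p=q=1$, Alexandrov's inequality for mixed discriminants shows that the minimum is attained with $A=B$:
$$N(\alpha,\eta)=\min_{\xi\in\{\alpha_1,\dots,\alpha_{n-2},\eta\}}\frac{\deg(\Omega\,\xi^2)}{(\deg\xi)^2}.$$
When $\int\Omega\eta^2>0$, the number $\mu(\Omega,\eta)$ is the best constant $\mu$ in the stability form of that inequality,
$$\frac{(\int\Omega\eta\phi)^2}{\int\Omega\eta^2}-\int\Omega\phi^2\ \geq\ \mu\,\Big\|\phi-\frac{\int\Omega\eta\phi}{\int\Omega\eta^2}\,\eta\Big\|_\omega^2\qquad(\phi\in H^{1,1}\text{ real}).$$
Theorem \ref{thmA} determines it, up to $C_n$, for arbitrary semi-positive reference matrices.
\end{rmk}

Both halves of Theorem \ref{thmA} rest on an estimate valid on every compact K\"ahler manifold. When all the classes are K\"ahler, each $\phi\in H^{p,q}(X)$ is uniquely a sum $\sum_k\eta^k\phi_k$ with $\phi_k\in H^{p-k,q-k}(X)$ and $\Omega\,\eta^{2k+1}\phi_k=0$. Its \emph{mixed norm} is given by
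$$\|\phi\|^2_{\Omega,\eta}=\sum_k\Big|\int_X\Omega\,\eta^{2k}\phi_k\overline{\phi_k}\,\Big| .$$
This equals $Q(\phi,\phi)$ for $\phi\in P^{p,q}$. For $t\in\mathbb R^m_{>0}$ write $t\cdot\alpha=\sum t_i\alpha_i$ and $\tone=t_1\cdots t_m$. Throughout,
$$K=10\,n^2\,h^{p,q}(X),\qquad M=n\,3^n,\qquad c_0=m!\binom np^{-1}\binom nq^{-1},$$
and we assume $h^{p,q}(X)\neq0$.

\begin{thrmx}\label{thmB}
Let $\alpha_1,\dots,\alpha_m,\eta$ be K\"ahler classes on a compact K\"ahler manifold $X$. For $\phi\in H^{p,q}(X)$ put
$$S(\phi)=\sup_{t\in\mathbb R^m_{>0}}\ \tone\,\|\Omega\phi\|^2_{\eta+t\cdot\alpha}.$$
Then
$$M^{-m}S(\phi)\ \leq\ \sup_{t\in\mathbb R^m_{>0}}\|\phi\|^2_{\Omega,\,\eta+t\cdot\alpha}\ \leq\ K^mS(\phi).$$
In particular, $\|\phi\|^2_{\Omega,\eta}\leq K^mS(\phi)$.
\end{thrmx}

Only ordinary Hodge norms enter $S(\phi)$, and the constants do not depend on the classes. For $p=q=0$ this is Gurvits' inequality with a weaker constant.

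We obtain the following consequences. Given a K\"ahler metric $\widehat\omega\in\omega$ and semi-positive forms $\widehat\alpha_i,\widehat\eta$, let $N_x(\widehat\alpha)$ and $N_x(\widehat\alpha,\widehat\eta)$ be the numbers $N$ computed from the values of these forms on $T_xX$.

\begin{corx}\label{corA}
Let $\alpha_1,\dots,\alpha_m,\eta$ be nef classes on a compact K\"ahler manifold $X$, and put $c=c_0K^{-m}$.
\begin{enumerate}
\item If $pq=0$, then $\sigma(\Omega)\geq c\,N(\alpha)$.
\item If the classes have smooth semi-positive representatives $\widehat\alpha_i,\widehat\eta$, then
$$\sigma(\Omega)\geq c\inf_{x\in X}N_x(\widehat\alpha),\qquad\mu(\Omega,\eta)\geq c\inf_{x\in X}N_x(\widehat\alpha,\widehat\eta).$$
\item If the $\alpha_i$ have smooth semi-positive representatives such that
$$J:=\int_XN_x(\widehat\alpha)^{-1}\,\widehat\omega^n<\infty,$$
then $\Omega$ has the HL property. More precisely, $\sigma(\Omega)\geq c'/J$, where $c'>0$ depends only on $(X,\widehat\omega)$.
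\end{enumerate}
\end{corx}

Part (2) is an effective form of \cite[Corollary A]{HX22}. Part (3) allows the pointwise hypothesis of that result to fail on a set of measure zero.

\begin{rmk}
The formula of Theorem \ref{thmA} cannot be pushed further in two natural directions. The intermediate singular values of $\Omega$ are in general not determined, even up to constants, by the sizes of the intersection numbers (Example \ref{ex intermediate}). On a general K\"ahler manifold both inequalities in (1) can fail (Example \ref{ex general}). On the other hand, our constants are not optimized, and we do not know the true growth of $C_n$.
\end{rmk}

\subsection*{Organization}
Section \ref{sec pre} lists the results that we quote and defines mixed norms in all degrees. Theorem \ref{thmB} is proved in Section \ref{sec norms}, Theorem \ref{thmA} in Section \ref{sec tori}, and Corollary \ref{corA} in Section \ref{sec kahler}.

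\section{Preliminaries}\label{sec pre}

Complex conjugation exchanges $p$ and $q$ and preserves all the quantities above, so from now on $p\geq q$. The cohomology of a torus is identified with the algebra of constant forms on $\mathbb C^n$, and nef classes with semi-positive forms. The numbers $\sigma,\mu,N$ do not depend on the lattice.

\begin{thrm}[\cite{Tim98,DN06,Cat08}]\label{mixedHR}
If $\alpha_1,\dots,\alpha_m,\eta$ are K\"ahler classes on a compact K\"ahler manifold, then HL and HR hold. This includes the classical case $m=0$.
\end{thrm}

\begin{thrm}[\cite{Gur06}]\label{gurvits}
For K\"ahler classes $\beta_1,\dots,\beta_n$ on a torus of dimension $n$,
$$\inf_{s\in\mathbb R^n_{>0}}\frac{\deg\big((s_1\beta_1+\dots+s_n\beta_n)^n\big)}{s_1\cdots s_n}\leq n^n\deg(\beta_1\cdots\beta_n).$$
\end{thrm}

\begin{thrm}[{\cite[Theorem B]{HX22}}]\label{nonvanishing}
A product $\beta_1\cdots\beta_n$ of nef classes on a compact K\"ahler manifold of dimension $n$ is nonzero exactly when $\nd(\beta_I)\geq|I|$ for all $I\subset[n]$.
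\end{thrm}

\begin{lem}\label{positivity}
We have $N(\alpha)>0$ if and only if \eqref{eq hall} holds. We have $N(\alpha,\eta)>0$ if and only if \eqref{eq hall} holds and $\nd(\eta)\geq p+q$.
\end{lem}

\begin{proof}
In both cases $N>0$ means that all the products $\Omega AB$ are nonzero. For necessity, apply Theorem \ref{nonvanishing} to $\Omega\alpha_i^{p+q}$ and to $\Omega\eta^{p+q}$. Conversely, a subfamily of the factors of $\Omega AB$ involving exactly the $\alpha_i$ with $i\in I$, and possibly $\eta$, has at most $|I|+p+q$ members. So Theorem \ref{nonvanishing} gives sufficiency as well.
\end{proof}

\subsection*{Mixed norms}
Let $\Theta$ be a product of $n-d$ K\"ahler classes, $0\leq d\leq n$. As in the descent construction of \cite{Cat08}, put
$$H_\Theta=H^*(X)/\ker\Theta .$$
This is a bigraded algebra with the perfect pairing $\int\Theta xy$. By Theorem \ref{mixedHR}, we have $H^j_\Theta=H^j(X)$ for $j\leq d$, and every K\"ahler class $\beta$ satisfies the hard Lefschetz theorem and the Hodge-Riemann relations on $H_\Theta$, as on a manifold of dimension $d$.

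Let $L$ be multiplication by $\beta$, and let $Y$ act on $H^j_\Theta$ by $j-d$. There is a unique operator $\Lambda$ of degree $-2$ with $[L,\Lambda]=Y$, and so $\mathfrak{sl}_2$ acts on $H_\Theta$. Let $w=e^Le^{-\Lambda}e^L$ be the Weyl element. If $z\in H^{a,b}_\Theta$ is primitive and $l=d-a-b$, then
$$w\Big(\frac{\beta^kz}{k!}\Big)=(-1)^k\frac{\beta^{l-k}z}{(l-k)!},\qquad0\leq k\leq l.$$
We declare distinct bidegrees orthogonal, and define
$$\langle x,y\rangle_{\Theta,\beta}=c_{a,b}\int\Theta\cdot wx\cdot\overline y\qquad(x,y\in H^{a,b}_\Theta).$$
The Lefschetz decomposition is orthogonal for this form. Since $c_{a+1,b+1}=-c_{a,b}$, for $z$ as above we get
\begin{equation}\label{eq norm}
\|\beta^kz\|^2_{\Theta,\beta}=\frac{k!}{(l-k)!}\,c_{a,b}\int\Theta\,\beta^l\,z\,\overline z .
\end{equation}
Hence this is a Hermitian inner product. For $\Theta=1$ it gives the Hodge norm $\|\cdot\|_\beta$, by Weil's formula for the Hodge star. For $\Theta=\Omega$ it gives the mixed norm of the introduction on $H^{p,q}(X)$.

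\begin{lem}\label{basic}
The mixed norms have the following properties.
\begin{enumerate}
\item The norms on $H^{a,b}_\Theta$ and $H_\Theta^{d-b,d-a}$ are dual under $\int\Theta\,x\,\overline y$.
\item For $x\in H^j_\Theta$ and $s>0$, we have $\|x\|^2_{\Theta,s\beta}=s^{d-j}\|x\|^2_{\Theta,\beta}$.
\item For $x\in H^{d-1}(X)$, we have $\|x\|_{\Theta,\beta}\leq\|x\|_{\Theta\beta,\beta}\leq\|\beta x\|_{\Theta,\beta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Formula \eqref{eq norm} gives (2). It also shows that $w$ is an isometry, which gives (1). In (3), the Lefschetz decomposition $x=\sum\beta^kz_k$ is the same in $H_\Theta$ and in $H_{\Theta\beta}$, since primitivity means $\Theta\beta^{2k+2}z_k=0$ in both. By \eqref{eq norm}, the contributions of $z_k$ to the three squared norms are in the ratio $\frac1{k+1}:1:(k+1)$.
\end{proof}

\section{Comparison of Hodge norms}\label{sec norms}

The aim of this section is Theorem \ref{thmB}. We remove the factors of $\Omega$ one at a time, as Gurvits \cite{Gur08} does with the variables of a polynomial. Each step combines a differential inequality with a lemma on rational functions.

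Let $\Theta,\beta$ be as above with $d\geq1$, and let $\xi$ be a K\"ahler class. Denote by
$$r:H_\Theta\to H_{\Theta\xi},\qquad g:H_{\Theta\xi}\to H_\Theta$$
the quotient map and multiplication by $\xi$. They play the roles of restriction to a divisor and of the Gysin map. Both $rg$ and $gr$ are multiplication by $\xi$. Adjoints refer to the inner products defined by $\beta$.

\begin{lem}\label{identities}
We have
$$[\xi,\Lambda]=gg^*-r^*r\ \text{ on }H_\Theta,\qquad[\xi,\Lambda]=g^*g-rr^*\ \text{ on }H_{\Theta\xi}.$$
\end{lem}

\begin{proof}
The maps $r$ and $g$ commute with $L$ and raise the eigenvalue of $Y$ by one. So they are highest weight vectors of weight one in the $\mathfrak{sl}_2$-module $\End(H_\Theta\oplus H_{\Theta\xi})$. In the standard representation, $w^{-1}$ and $\Lambda$ agree on the highest weight vector. Hence
$$w^{-1}gw=[\Lambda,g],\qquad w^{-1}rw=[\Lambda,r].$$
For $x\in H^{a,b}_\Theta$ and $y\in H^{a,b}_{\Theta\xi}$,
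$$\langle y,rx\rangle=c_{a,b}\int\Theta\,\xi\cdot wy\cdot\overline x=\langle w^{-1}gwy,x\rangle ,$$
so $r^*=[\Lambda,g]$. For $x\in H_\Theta^{a+1,b+1}$ we get in the same way
$$\langle x,gy\rangle=c_{a+1,b+1}\int\Theta\,\xi\cdot wx\cdot\overline y=-\langle w^{-1}rwx,y\rangle,$$
so $g^*=[r,\Lambda]$. Now expand $[gr,\Lambda]$ and $[rg,\Lambda]$ by the Leibniz rule.
\end{proof}

The next proof starts from the variation of the star operator along the K\"ahler cone, for which see also Wang \cite{Wan17}.

\begin{lem}\label{derivative}
For $x\in H_{\Theta\xi}$ and $t\geq0$,
$$-\frac{d}{dt}\,\|x\|^2_{\Theta\xi,\,\beta+t\xi}\ \leq\ \|\xi x\|^2_{\Theta,\,\beta+t\xi}.$$
\end{lem}

\begin{proof}
It suffices to treat $t=0$. Put $R=[\xi,\Lambda]$ on $H_{\Theta\xi}$. The Jacobi identity gives $[R,L]=[Y,\xi]=2\xi$, so
$$L+t\xi=e^{tR/2}Le^{-tR/2}+O(t^2).$$
On the open set of degree $2$ operators with the hard Lefschetz property, $w$ is a smooth function of $L$. This function commutes with conjugation by graded automorphisms. Hence $\dot w=\frac12[R,w]$.

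The operator $\xi$ is zero or a highest weight vector of weight two, and $R$ has weight zero in the module that it generates. So $w^{-1}Rw=-R$, and $\dot w=-wR$. By Lemma \ref{identities},
$$-\frac d{dt}\Big|_{t=0}\|x\|^2_{\Theta\xi,\,\beta+t\xi}=\langle Rx,x\rangle=\|gx\|^2-\|r^*x\|^2\leq\|gx\|^2 .\qedhere$$
\end{proof}

\begin{lem}\label{bounded}
If $\beta-\xi$ is K\"ahler, then $\|r\|^2\leq M$ and $\|g\|^2\leq M$.
\end{lem}

\begin{proof}
Let $\rho_j$ and $\gamma_j$ be the suprema, over all such $\Theta,\beta,\xi$, of the squared norms of $r$ on $H^j_\Theta$ and of $g$ on $H^j_{\Theta\xi}$. They vanish unless $0\leq j\leq2n-2$.

Let $r',g'$ be the maps attached to $\beta-\xi$. Adding the first identity of Lemma \ref{identities} for $\xi$ and for $\beta-\xi$ gives
$$r^*r+r'^*r'=gg^*+g'g'^*-Y .$$
Hence $\rho_j\leq2\gamma_{j-2}+n$.

On $H_{\Theta\xi}$ the two identities give $g^*g=rr^*+[\xi,\Lambda]\leq rr^*+\tilde g\tilde g^*$. Here $\tilde g:H_{\Theta\xi^2}\to H_{\Theta\xi}$ is multiplication by $\xi$, and $\tilde g=0$ if $d=1$. Hence
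$$\gamma_j\leq\rho_j+\gamma_{j-2}\leq3\gamma_{j-2}+n .$$
By induction, $\gamma_j\leq\frac n2(3^{\lfloor j/2\rfloor+1}-1)$ and $\rho_j\leq n3^{\lfloor j/2\rfloor}$. Both are at most $M$ for $j\leq 2n-2$.
\end{proof}

A bound $-f'(t)\leq S/t$ cannot be integrated over $(0,\infty)$. For rational functions the logarithmic divergence can be removed. The argument is modelled on the trace norm bounds for Hankel operators of finite rank, as in \cite{Glo84}.

\begin{lem}\label{rational}
Let $f$ be a real rational function of degree at most $D$, with no pole in $[0,\infty]$. If $S\geq0$ and $-tf'(t)\leq S$ for all $t>0$, then
$$f(0)-f(\infty)\leq\pi^2DS.$$
\end{lem}

\begin{proof}
Fix $0<a<b$ and let $E=\{t\in[a,b]\mid f(t)=\min_{[a,t]}f\}$. Consider the integral operator on $L^2(E)$ with the symmetric kernel
$$k(s,t)=\frac{f(s)-f(t)}{t-s},\qquad k(t,t)=-f'(t).$$
Write $f=f_1/f_2$ in lowest terms. Then $f_2(s)f_2(t)k(s,t)$ is a polynomial of degree less than $D$ in each variable. So the operator has rank at most $D$, and its trace is $-\int_Ef'$. The function $t\mapsto\min_{[a,t]}f$ is Lipschitz, with derivative $f'$ almost everywhere on $E$ and $0$ off $E$. So the trace equals $f(a)-\min_{[a,b]}f$, which is at least $f(a)-f(b)$.

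For $s<t$ in $E$ we have
$$0\leq k(s,t)\leq S\,\frac{\log t-\log s}{t-s}.$$
Since $\int_0^\infty\frac{\log u}{u-1}\frac{du}{\sqrt u}=\pi^2$, Schur's test with the function $t^{-1/2}$ shows that the operator has norm at most $\pi^2S$. The trace is at most the rank times the norm, so $f(a)-f(b)\leq\pi^2DS$. Let $a\to0$ and $b\to\infty$.
\end{proof}

\begin{prop}\label{onestep}
Let $0\leq l\leq m-1$, let $\Theta$ be a product of $m-l-1$ K\"ahler classes, and let $\beta,\xi$ be K\"ahler. For every $x\in H^{p+l,q+l}_{\Theta\xi}$,
$$\|x\|^2_{\Theta\xi,\beta}\leq K\,\sup_{t>0}\ t\,\|\xi x\|^2_{\Theta,\,\beta+t\xi}.$$
\end{prop}

\begin{proof}
Call the supremum $S$. Put $L_t=\beta+t\xi$ and $f(t)=\|x\|^2_{\Theta\xi,L_t}$. Lemma \ref{derivative} gives $-tf'(t)\leq S$.

The middle degree of $H_{\Theta\xi}$ is $p+q+l$. By Lemma \ref{basic}(2), $f(\infty)=0$ when $l\geq1$. When $l=0$, Lemma \ref{basic}(2) and (3) give
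$$f(\infty)=\|x\|^2_{\Theta\xi,\xi}\leq\|\xi x\|^2_{\Theta,\xi}=\lim_{t\to\infty}t\,\|\xi x\|^2_{\Theta,L_t}\leq S.$$

Next we bound the degree of $f$. For $0\leq k\leq q$ the map
$$T_k(t)=L_t^{\,l+2k}:H^{p-k,q-k}(X)\to H_{\Theta\xi}^{p+l+k,q+l+k}$$
is bijective. Put $b_{q+1}=0$ and
$$b_k(t)=\int\Theta\,\xi\cdot T_k(t)^{-1}(L_t^kx)\cdot\overline{L_t^kx}.$$
If $x=\sum_{j=0}^qL_t^{\,l+j}z_j$ is the Lefschetz decomposition for $L_t$, then
$$b_k-b_{k+1}=\int\Theta\,\xi\,L_t^{\,l+2k}z_k\overline{z_k}.$$
By \eqref{eq norm}, $f$ is a linear combination of the $b_k$ with constant coefficients. By Cramer's rule, $f$ is a polynomial divided by $\prod_k\det T_k(t)$, where the determinants are taken in fixed bases. As $f(\infty)$ is finite, the degree of $f$ is at most
$$D=\sum_{k=0}^q(l+2k)\,h^{p-k,q-k}(X)\leq n(n-1)\,h^{p,q}(X).$$
Lemma \ref{rational} now gives $f(0)\leq(\pi^2D+1)S\leq KS$.
\end{proof}

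\begin{proof}[Proof of Theorem \ref{thmB}]
Apply Proposition \ref{onestep} successively for $l=0,\dots,m-1$, with
$$x=\alpha_1\cdots\alpha_l\,\phi,\quad\xi=\alpha_{l+1},\quad\Theta=\alpha_{l+2}\cdots\alpha_m,\quad\beta=\eta+\sum_{i\leq l}t_i\alpha_i .$$
This gives $\|\phi\|^2_{\Omega,\eta}\leq K^mS(\phi)$. Replacing $\eta$ by $\eta+s\cdot\alpha$ does not increase $S(\phi)$, because $\tone\leq(s+t)^{\mathbf 1}$. This proves the upper bound.

For the lower bound, fix $t$ and put $\beta=\eta+t\cdot\alpha$. Applying Lemma \ref{bounded} to the maps $g$ attached to $t_1\alpha_1,\dots,t_m\alpha_m$, we get
$$\|\tone\Omega\phi\|^2_\beta\leq M^m\|\phi\|^2_{\tone\Omega,\,\beta}=M^m\,\tone\,\|\phi\|^2_{\Omega,\beta}.$$
Divide by $\tone$ and take the supremum.
\end{proof}

\begin{rmk}
One may instead start with $\eta=\alpha_1$, use Lemma \ref{basic}(3) for $l=0$, and integrate Lemma \ref{derivative} for $l\geq1$. The result involves no Hodge numbers:
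$$|Q(\phi,\phi)|\leq\int_{\mathbb R^{m-1}_{>0}}\|\Omega\phi\|^2_{\alpha_1+t_2\alpha_2+\dots+t_m\alpha_m}\,dt_2\cdots dt_m .$$
If all $\alpha_i$ equal $\omega$ and $\phi$ is $\omega$-primitive, the two sides differ by the factor $m$. However, the integral can blow up at nef classes for which equality holds in \eqref{eq hall}. This is why Lemma \ref{rational} is needed.
\end{rmk}

To pass from norms to $\sigma$ and $\mu$, define for K\"ahler classes
$$\kappa(\beta)=\min_{0\neq\phi\in H^{p,q}}\frac{\|\phi\|^2_\beta}{\|\phi\|^2_\omega},\qquad
\Capa(\alpha,\eta)=\inf_{t\in\mathbb R^m_{>0}}\frac{\kappa(\eta+t\cdot\alpha)}{\tone}.$$
Let $\Capa(\alpha)$ be the same infimum with $\eta$ omitted. By Lemma \ref{basic}(1),
\begin{equation}\label{eq dual}
\kappa(\beta)^{-1}=\max_{0\neq u\in H^{n-q,n-p}}\|u\|^2_\beta/\|u\|^2_\omega .
\end{equation}

\begin{cor}\label{capacity}
For K\"ahler classes on a compact K\"ahler manifold,
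$$\sigma(\Omega)\geq K^{-m}\Capa(\alpha),\qquad\mu(\Omega,\eta)\geq K^{-m}\Capa(\alpha,\eta).$$
\end{cor}

\begin{proof}
Suppose $\Capa(\alpha,\eta)>0$ and put $\Gamma=K^m/\Capa(\alpha,\eta)$. Theorem \ref{thmB} and \eqref{eq dual} give $\|\phi\|^2_{\Omega,\eta}\leq\Gamma\|\Omega\phi\|^2_\omega$ for all $\phi\in H^{p,q}(X)$. Given $\phi$, choose $\phi'$ with $\|\Omega\phi'\|_\omega=1$ and $|\int\Omega\phi'\overline\phi|=\|\phi\|_\omega$. By Lemma \ref{basic}(1),
$$\|\phi\|^2_\omega\leq\|\phi'\|^2_{\Omega,\eta}\|\phi\|^2_{\Omega,\eta}\leq\Gamma\|\phi\|^2_{\Omega,\eta}\leq\Gamma^2\|\Omega\phi\|^2_\omega .$$
So $\mu(\Omega,\eta)$ and $\sigma(\Omega)$ are both at least $1/\Gamma$. For the first assertion, take $\eta=\alpha_1$ and note that $\Capa(\alpha,\alpha_1)\geq\Capa(\alpha)$.
\end{proof}

\section{Effective hard Lefschetz property on tori}\label{sec tori}

Here $X$ is a torus, and we prove Theorem \ref{thmA}. For K\"ahler classes, we first show that $\Capa$ is comparable to $N$, and then that Corollary \ref{capacity} can be reversed. Since $h^{p,q}(X)\leq4^n$, the constant $K$ is bounded in terms of $n$.

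Let $\lambda_1\geq\dots\geq\lambda_n$ be the eigenvalues of a K\"ahler form $\beta$ relative to $\omega$, and write $\lambda^I=\prod_{i\in I}\lambda_i$. In coordinates that diagonalize both forms, the monomials $dz_I\wedge d\overline z_J$ are orthogonal for both norms, and
\begin{equation}\label{eq monomial}
\frac{\|dz_I\wedge d\overline z_J\|^2_\beta}{\|dz_I\wedge d\overline z_J\|^2_\omega}=\frac{\lambda^{[n]}}{\lambda^I\lambda^J},\qquad\text{so}\qquad\kappa(\beta)=\frac{\lambda^{[n]}}{\lambda^{[p]}\lambda^{[q]}}.
\end{equation}
The number $\deg\beta^k$ is the average of the $\lambda^I$ with $|I|=k$. Therefore
\begin{equation}\label{eq kappa}
\binom np^{-1}\binom nq^{-1}\frac{\deg\beta^n}{\deg\beta^p\,\deg\beta^q}\ \leq\ \kappa(\beta)\ \leq\ \frac{\deg\beta^n}{\deg\beta^p\,\deg\beta^q}.
\end{equation}

\begin{lem}\label{capN}
For K\"ahler classes on a torus,
$$c_0\,N(\alpha,\eta)\leq\Capa(\alpha,\eta)\leq n^nN(\alpha,\eta),$$
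and likewise with $\eta$ omitted.
\end{lem}

\begin{proof}
The two versions have the same proof. Put $\beta=\eta+t\cdot\alpha$. Expanding first $\beta^m$, and then $\beta^p$ and $\beta^q$, we find
\begin{equation}\label{eq expand}
\deg\beta^n\geq m!\,\tone\deg(\Omega\beta^p\beta^q)\geq m!\,\tone\,N(\alpha,\eta)\,\deg\beta^p\,\deg\beta^q .
\end{equation}
With \eqref{eq kappa} this gives the first inequality.

For the second, put $\alpha_0=\eta$. As $\kappa$ is homogeneous of degree $m$, we may use all the classes $\beta=\sum_{i=0}^mt_i\alpha_i$ with $t_i>0$ in the definition of $\Capa$. Let $A,B$ be monomials of degrees $p,q$, and write $\Omega AB=\prod_i\alpha_i^{k_i}$. Keeping only the term $A$ of $\beta^p$ and the term $B$ of $\beta^q$ in \eqref{eq kappa}, we get
$$\frac{\kappa(\beta)}{t_1\cdots t_m}\leq\frac{\deg\beta^n}{\prod_it_i^{k_i}}\cdot\frac1{\deg A\,\deg B}.$$
Attach weights $s_1,\dots,s_n>0$ to the $n$ factors of $\Omega AB$. Let $t_i$ be the total weight of the $k_i$ copies of $\alpha_i$, and let $t_i\to0$ if $k_i=0$. Then $\prod t_i^{k_i}\geq\prod s_j$. So Theorem \ref{gurvits} bounds the infimum of the first factor by $n^n\deg(\Omega AB)$.
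\end{proof}

To bound $\sigma$ and $\mu$ from above we need a test form. Put $e_j=\mathrm i\,dz_j\wedge d\overline z_j$, normalize $\int e_1\cdots e_n=1$, and set
$$\theta=dz_{q+1}\wedge\dots\wedge dz_p,\qquad\chi=\theta\,e_1\cdots e_q,\qquad\psi=\theta\,e_{p+1}\cdots e_n .$$
Up to constants of modulus one, $\chi$ and $\psi$ are monomials, of bidegrees $(p,q)$ and $(n-q,n-p)$. For K\"ahler forms $\alpha_1,\dots,\alpha_m$, solve $\Omega\phi=\psi$ and define
$$F(\alpha)=Q(\phi,\phi)=c_{p,q}\int\phi\,\overline\psi .$$
Since $c_{p,q}\int\chi\overline\psi=(-1)^q$, the coefficient of $\chi$ in the monomial expansion of $\phi$ is $(-1)^qF(\alpha)$.

\begin{prop}\label{test}
There is $\varepsilon_n>0$, depending only on $n$, such that $F(\alpha)\geq\varepsilon_n$ for all K\"ahler forms with $\alpha_1+\dots+\alpha_m=e_1+\dots+e_n$.
\end{prop}

\begin{proof}
Write $\Omega_i=\prod_{j\neq i}\alpha_j$. Differentiating $\Omega\phi=\psi$ shows that, when $\alpha_i$ moves in the direction of a real $(1,1)$ form $\delta$, the derivative of $F$ is
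\begin{equation}\label{eq dF}
-c_{p,q}\int\Omega_i\,\delta\,\phi\,\overline\phi .
\end{equation}

\emph{Step 1: reduction to nearly block diagonal forms.}
Take $\delta=\mathrm i\,\ell\wedge\overline\ell$ with $0\neq\ell\in\Span\{dz_{q+1},\dots,dz_n\}$. Then $\ell\wedge\psi=0$, so $\Omega\phi$ restricts to zero on the hyperplane $W=\ker\ell$. Thus $\phi_{|W}$ is primitive for the pair $(\Omega_i,\alpha_i)$ on $W$. By Theorem \ref{mixedHR} on $W$, the derivative \eqref{eq dF} is at most $0$. This holds at every tuple of K\"ahler forms. Hence $F$ does not increase when semi-positive forms in the variables $z_{q+1},\dots,z_n$ are added to the $\alpha_i$.

Write $\alpha_i=y_i+b_i+x_i$, where $y_i$ involves only $z_1,\dots,z_q$, the form $x_i$ involves only $z_{q+1},\dots,z_n$, and $b_i$ is the off-diagonal part. Put $\gamma=e_{q+1}+\dots+e_n$, so that $x_i\leq\gamma$. For $0\leq s\leq\frac12$ define
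$$\alpha_i(s)=y_i+sb_i+\gamma,\qquad G(s)=F(\alpha(s)).$$
The form $y_i+b_i+\gamma\geq\alpha_i$ is positive. So is $y_i-b_i+\gamma$, as one sees by changing the signs of $z_1,\dots,z_q$. Hence
\begin{equation}\label{eq compare}
\pm b_i\leq\alpha_i(0),\qquad\tfrac12\alpha_i(0)\leq\alpha_i(s)\leq2\alpha_i(0).
\end{equation}
For $s>0$, the substitution $z_j\mapsto sz_j$ $(j>q)$ takes $y_i+b_i+s^{-2}\gamma$ to $\alpha_i(s)$. It multiplies $\chi$ by $s^{p-q}$ and $\psi$ by $s^{p-q+2(n-p)}$. Using monotonicity, and then comparing coefficients of $\chi$, we obtain
\begin{equation}\label{eq scale}
F(\alpha)\geq F\big((y_i+b_i+s^{-2}\gamma)_i\big)=s^{2(n-p)}G(s).
\end{equation}

\emph{Step 2: the value at $s=0$.}
Let $h_k$ be the complete homogeneous symmetric polynomial of degree $k$ in $y_1,\dots,y_m$. Any product of more than $q$ of the $y_i$ vanishes, so
$$\prod_i(\gamma+y_i)\cdot\sum_{k=0}^q(-1)^kh_k\gamma^{q-k}=\gamma^{m+q}.$$
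Also $m+q=n-p$ and $\theta\gamma^{n-p}=(n-p)!\,\psi$. The solution at $s=0$ is therefore
$$\phi=\frac{\theta}{(n-p)!}\sum_{k=0}^q(-1)^kh_k\gamma^{q-k}.$$
Only the term $k=q$ contributes to the coefficient of $\chi$. Comparing monomials in the $y_i$ gives $h_q\geq(\sum y_i)^q/q!=e_1\cdots e_q$. Hence $G(0)\geq1/n!$.

\emph{Step 3: a Lipschitz bound.}
In this step $\Omega,\Omega_i,\phi$ refer to $\alpha(s)$. Let $t\in\mathbb R^m_{>0}$ and $\tau=\sum t_i$. Then $t\cdot\alpha(0)=\sum t_iy_i+\tau\gamma$, and the $q\times q$ matrix of $\sum t_iy_i$ is at most $\tau$ times the identity. So
$$\|\psi\|^2_{t\cdot\alpha(0)}=\det\Big(\sum t_iy_i\Big)\,\tau^{-(n-p)}\leq\tau^{-m}\leq1/\tone .$$
By \eqref{eq compare} and \eqref{eq monomial}, it follows that $\tone\|\psi\|^2_{t\cdot\alpha(s)}\leq2^n$. Theorem \ref{thmB} with $\eta=\alpha_i(s)$ then gives
$$\|\phi\|^2_{\Omega,\alpha_i(s)}\leq2^nK^m .$$
By \eqref{eq compare}, the forms $\delta_\pm=\frac12\alpha_i(s)\pm\frac18b_i$ are K\"ahler. Their sum is $\alpha_i(s)$. Lemma \ref{basic}(1), Lemma \ref{bounded} and Lemma \ref{basic}(3), in this order, yield
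$$\Big|\int\Omega_i\,\delta_\pm\,\phi\,\overline\phi\,\Big|\leq\|\phi\|^2_{\Omega_i\delta_\pm,\,\alpha_i(s)}\leq M\|\phi\|^2_{\Omega_i,\alpha_i(s)}\leq M\|\phi\|^2_{\Omega,\alpha_i(s)}.$$
Since $b_i=4(\delta_+-\delta_-)$, formula \eqref{eq dF} gives $|G'(s)|\leq C:=8m\,2^nMK^m$.

Finally take $s=1/(2\,n!\,C)$. Then $G(s)\geq1/(2\,n!)$, and \eqref{eq scale} bounds $F(\alpha)$ from below in terms of $n$ alone.
\end{proof}

\begin{prop}\label{upper}
For K\"ahler classes on a torus,
$$\sigma(\Omega)\leq\varepsilon_n^{-1}\Capa(\alpha),\qquad\mu(\Omega,\eta)\leq(m+1)\,\varepsilon_{n+1}^{-1}\Capa(\alpha,\eta).$$
\end{prop}

\begin{proof}
Replacing $\alpha_i$ by $t_i\alpha_i$ multiplies $\sigma$ and $\mu$ by $\tone$. So it suffices to prove the bounds with $\Capa$ replaced by $\kappa=\kappa(\beta)$, where $\beta=\alpha_{[m]}$ in the first case and $\beta=\eta+\alpha_{[m]}$ in the second. Choose coordinates with
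$$\beta=\sum e_j,\qquad\omega=\sum\lambda_j^{-1}e_j,\qquad\lambda_1\geq\dots\geq\lambda_n,$$
and normalize the volume as above. By \eqref{eq monomial}, $\|\chi\|^2_\omega=1/\kappa$ and $\|\psi\|^2_\omega=\kappa$.

In the first case, the solution of $\Omega\phi=\psi$ satisfies $\|\phi\|_\omega\geq\varepsilon_n\|\chi\|_\omega$ by Proposition \ref{test}. Thus $\sigma(\Omega)\leq\kappa/\varepsilon_n$.

In the second case, put $\alpha_0=\eta$. Apply Proposition \ref{test} on $\mathbb C^{n+1}$, in the same bidegree $(p,q)$, to the $m+1$ K\"ahler forms
$$\tilde\alpha_i=\alpha_i+\frac{e_{n+1}}{m+1},\qquad0\leq i\leq m .$$
Let $\tilde\phi$ solve $\tilde\alpha_0\cdots\tilde\alpha_m\,\tilde\phi=\psi\,e_{n+1}$, and put $F=F(\tilde\alpha)\geq\varepsilon_{n+1}$. Write $\tilde\phi=\phi+e_{n+1}\phi'+\cdots$, where $\phi,\phi'$ are forms on $\mathbb C^n$ and each omitted term contains exactly one of $dz_{n+1}$, $d\overline z_{n+1}$. With $\Pi_i=\prod_{0\leq j\leq m,\,j\neq i}\alpha_j$, the equation gives
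$$\eta\,\Omega\,\phi=0,\qquad\frac1{m+1}\sum_{i=0}^m\Pi_i\,\phi+\eta\,\Omega\,\phi'=\psi .$$
So $\phi\in P^{p,q}$. Multiplying the second equation by $c_{p,q}\overline\phi$ and integrating, we get
$$\sum_{i=0}^mc_{p,q}\int\Pi_i\,\phi\,\overline\phi=(m+1)\,c_{p,q}\int\psi\,\overline\phi=(m+1)F .$$
Every term on the left is nonnegative, because $\phi$ is primitive for each pair $(\Pi_i,\alpha_i)$. The term $i=0$ is $Q(\phi,\phi)$, so $Q(\phi,\phi)\leq(m+1)F$. The coefficient of $\chi$ in $\phi$ is $(-1)^qF$, so $\|\phi\|^2_\omega\geq F^2/\kappa$. Hence $\mu(\Omega,\eta)\leq(m+1)\kappa/F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For K\"ahler classes, combine Corollary \ref{capacity}, Lemma \ref{capN} and Proposition \ref{upper}. The lower bounds hold with the constant $c_0K^{-m}$. It remains to pass to nef classes. Note that $\sigma$ is continuous, and that $N$ is continuous wherever it is positive.

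(1) If $N(\alpha)>0$, apply the K\"ahler case to $\alpha_i+\varepsilon\omega$ and let $\varepsilon\to0$. If $N(\alpha)=0$, then \eqref{eq hall} fails by Lemma \ref{positivity}. So $\sigma(\Omega)=0$ by the necessity part of \cite[Theorem A]{HX22}.

(2) Suppose $N(\alpha,\eta)>0$. By (1), applied to $(\alpha_1,\dots,\alpha_m,\eta,\eta)$, the class $\Omega\eta^2$ has the HL property in bidegree $(p-1,q-1)$. Hence $\Omega\eta:H^{p,q}\to H^{n-q+1,n-p+1}$ is onto. Its kernel $P^{p,q}$, and therefore $\mu$, vary continuously near the given classes. So we may pass to the limit as before.

Suppose $N(\alpha,\eta)=0$. It suffices to find a nonzero $\phi\in P^{p,q}$ with $Q(\phi,\phi)=0$. If $N(\alpha)=0$, take $\phi\in\ker\Omega$. Otherwise $\nd(\eta)<p+q$ by Lemma \ref{positivity}, so in suitable coordinates $\eta$ is a combination of $e_1,\dots,e_{p+q-1}$. Then
$$\phi=dz_1\wedge\dots\wedge dz_p\wedge d\overline z_p\wedge\dots\wedge d\overline z_{p+q-1}$$
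satisfies $\eta\phi=0$ and $\phi\overline\phi=0$.
\end{proof}

One might hope to describe every singular value of $\Omega$ in the same way. This is impossible.

\begin{exmple}\label{ex intermediate}
Take $n=6$ and $(p,q)=(4,0)$. Fix a basis $v_1,\dots,v_6$ of $\mathbb C^6$ and a K\"ahler form $\omega_0$. Let $\alpha_1,\alpha_2,\xi$ be semi-positive forms with kernels $\Span\{v_1,v_2\}$, $\Span\{v_3,v_4\}$ and $E$, where
$$\text{(a)}\ E=\Span\{v_5,v_6\}\qquad\text{or}\qquad\text{(b)}\ E=\Span\{v_1+v_3,\,v_2+v_4\}.$$
Put $\omega=\xi+\varepsilon\omega_0$. The partial sums of $\alpha_1,\alpha_2,\xi$ have the same ranks in (a) and (b). By Theorem \ref{nonvanishing}, each intersection number of $\alpha_1,\alpha_2,\omega$ has the same order in both cases as $\varepsilon\to0$.

Identify $H^{4,0}$ with $\bigwedge^2\mathbb C^6$. The $15$ singular values of $\Omega$ are the eigenvalues of $Q\geq0$ relative to $\|\cdot\|^2_\omega$, and the null space of $Q$ is spanned by $v_1\wedge v_2$ and $v_3\wedge v_4$. As $\varepsilon\to0$, the form $\|\cdot\|^2_\omega$ decreases to a form $Q_0$ whose null space $U=E\wedge\mathbb C^6$ has dimension $9$.

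In case (a), $Q$ is positive definite on $U$. So the ninth largest singular value tends to infinity. In case (b), the vector $v_1\wedge v_2-v_3\wedge v_4$ is null for both $Q$ and $Q_0$. Together with a complement of $U$, it spans a space of dimension $7$ on which $Q$ is bounded by a multiple of $Q_0$. So the ninth largest singular value stays bounded.
\end{exmple}

\section{Applications to compact K\"ahler manifolds}\label{sec kahler}

Corollary \ref{capacity} reduces lower bounds for $\sigma$ and $\mu$ to lower bounds for the Hodge norm of a single K\"ahler class. We give two such bounds. Fix a K\"ahler metric $\widehat\omega\in\omega$, with pointwise norm $|\cdot|$, volume form $dV=\widehat\omega^n/n!$ and total volume $V$.

\begin{proof}[Proof of Corollary \ref{corA}]
(1) Here $q=0$. By continuity we may assume that the classes are K\"ahler. Inequality \eqref{eq expand} holds on any $X$. So it suffices to prove the first inequality of \eqref{eq kappa} for every K\"ahler class $\beta$. We use the Cauchy-Schwarz argument of Popovici \cite{Pop16}.

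Let $\phi\neq0$ be a holomorphic $p$-form and $\varepsilon>0$. By Yau's theorem \cite{Yau78}, there is a K\"ahler metric $\widehat\beta\in\beta$ with
$$\widehat\beta^n=a\,(|\phi|^2+\varepsilon)\,\widehat\omega^n,\qquad a=\frac{V\deg\beta^n}{\|\phi\|^2_\omega+\varepsilon V}.$$
Let $\lambda_1\geq\dots\geq\lambda_n$ be its eigenvalues relative to $\widehat\omega$. As $\phi$ is harmonic for both metrics,
$$\|\phi\|^2_\beta\geq\int_X|\phi|^2\frac{\lambda^{[n]}}{\lambda^{[p]}}\,dV\geq a\int_X\frac{|\phi|^4}{\lambda^{[p]}}\,dV\geq\frac{a\,\|\phi\|^4_\omega}{\int_X\lambda^{[p]}\,dV}\geq\frac{a\,\|\phi\|^4_\omega}{\binom npV\deg\beta^p}.$$
Letting $\varepsilon\to0$ gives the required inequality.

(2) and (3). Let $N_x$ stand for $N_x(\widehat\alpha,\widehat\eta)$; for the statements on $\sigma$, omit $\widehat\eta$ throughout. Add $\varepsilon\widehat\omega$ to each of the given forms, and let $\Capa_\varepsilon$ be the capacity of the resulting K\"ahler classes. It is computed from the classes $\beta$ of the metrics
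$$\widehat\beta=\widehat\beta_0+s\,\widehat\omega,\qquad\widehat\beta_0=\widehat\eta+t\cdot\widehat\alpha,$$
where $s>0$ depends on $t$ and $\varepsilon$.

Let $\kappa_x$ be the function $\kappa$ of \eqref{eq monomial} on $T_xX$. It equals
$$\prod_{j\leq q}\frac{\lambda_{p+j}}{\lambda_j}\prod_{j>p+q}\lambda_j ,$$
so it does not decrease when $s$ is added to every eigenvalue. If $N_x>0$, then $\widehat\beta_0$ is positive definite at $x$. So \eqref{eq kappa} and \eqref{eq expand}, which also holds for semi-positive forms, give
$$\kappa_x(\widehat\beta)\geq\kappa_x(\widehat\beta_0)\geq c_0\,\tone N_x .$$

Let $\widehat u$ be the $\widehat\omega$-harmonic representative of $u\in H^{n-q,n-p}(X)$. The $\widehat\beta$-harmonic representative minimizes the $L^2$ norm for $\widehat\beta$. Together with the pointwise form of \eqref{eq dual}, this gives
$$\tone\|u\|^2_\beta\leq\tone\int_X\frac{|\widehat u|^2}{\kappa_x(\widehat\beta)}\,dV\leq\frac1{c_0}\int_X\frac{|\widehat u|^2}{N_x}\,dV .$$
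By \eqref{eq dual}, we conclude that $\Capa_\varepsilon\geq c_0\inf_xN_x$. Harmonic forms span a finite-dimensional space, so $\sup_X|\widehat u|^2\leq C\|u\|^2_\omega$ for a constant $C=C(X,\widehat\omega)$. In the setting of (3), this gives $\Capa_\varepsilon\geq c_0\,n!/(CJ)$.

Both bounds are independent of $\varepsilon$. Corollary \ref{capacity} and the continuity of $\sigma$ now prove the assertions on $\sigma$.

For $\mu$ we may assume $\inf_xN_x(\widehat\alpha,\widehat\eta)>0$, and we must check that $P^{p,q}$ varies continuously as $\varepsilon\to0$. This is clear if $q=0$. If $q\geq1$, the function $N_x$ attached to $(\widehat\alpha_1,\dots,\widehat\alpha_m,\widehat\eta,\widehat\eta)$ in bidegree $(p-1,q-1)$ is positive, hence continuous, on $X$. By the bound just proved, $\Omega\eta^2$ has the HL property. So $\Omega\eta$ maps $H^{p,q}$ onto $H^{n-q+1,n-p+1}$, and continuity follows.
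\end{proof}

\begin{rmk}
The simplest case in which (3) applies and (2) does not is a projective small resolution of a nodal projective threefold, with $p=q=1$ and $\widehat\alpha_1$ the pullback of the Fubini-Study form. Locally the resolution is
$$(z_0,z_1,z_2)\mapsto(z_1,z_2,z_0z_1,z_0z_2).$$
So $N_x$ is comparable to $|z_1|^2+|z_2|^2$, whose inverse is locally integrable. In this example HL is known from \cite{dCM02}. The criterion (3) does not require the forms to come from a morphism.
\end{rmk}

\begin{exmple}\label{ex general}
Let $n=3$ and $p=q=1$. On the blow-up of $\mathbb P^3$ at a point, the pullback $\alpha_1$ of the hyperplane class has $N(\alpha)>0$. It annihilates the exceptional divisor, so $\sigma(\Omega)=0$. On $\mathbb P^2\times\mathbb P^1$, the pullback of the hyperplane class of $\mathbb P^2$ has $N(\alpha)=0$ and $\sigma(\Omega)>0$.
\end{exmple}

For $p,q\geq1$, a numerical lower bound on a general manifold must therefore take subvarieties into account. Corollary \ref{capacity} reduces this problem to estimating $\kappa(\beta)$ for one K\"ahler class. We leave that estimate open.

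\begin{thebibliography}{HSX23}

\bibitem[Cat08]{Cat08} E. Cattani, \emph{Mixed Lefschetz theorems and Hodge-Riemann bilinear relations}, Int. Math. Res. Not. IMRN (2008), Art. ID rnn025.

\bibitem[CKS86]{CKS86} E. Cattani, A. Kaplan and W. Schmid, \emph{Degeneration of Hodge structures}, Ann. of Math. (2) \textbf{123} (1986), 457--535.

\bibitem[dCM02]{dCM02} M. A. de Cataldo and L. Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002), 759--772.

\bibitem[DN06]{DN06} T.-C. Dinh and V.-A. Nguy\^en, \emph{The mixed Hodge-Riemann bilinear relations for compact K\"ahler manifolds}, Geom. Funct. Anal. \textbf{16} (2006), 838--849.

\bibitem[Glo84]{Glo84} K. Glover, \emph{All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds}, Internat. J. Control \textbf{39} (1984), 1115--1193.

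\bibitem[Gur06]{Gur06} L. Gurvits, \emph{The van der Waerden conjecture for mixed discriminants}, Adv. Math. \textbf{200} (2006), 435--454.

\bibitem[Gur08]{Gur08} L. Gurvits, \emph{Van der Waerden/Schrijver-Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all}, Electron. J. Combin. \textbf{15} (2008), R66.

\bibitem[HSX23]{HSX23} J. Hu, S. Shang and J. Xiao, \emph{Hard Lefschetz theorems for free line bundles}, arXiv:2305.19085.

\bibitem[Hu26]{Hu26} J. Hu, \emph{On the kernels of Lefschetz operators}, arXiv:2610.12091.

\bibitem[HX22]{HX22} J. Hu and J. Xiao, \emph{Hard Lefschetz properties, complete intersections and numerical dimensions}, arXiv:2212.13548.

\bibitem[LZ26]{LZ26} E. Li and W. Zheng, \emph{Hodge-Riemann relations for nef bundles}, arXiv:2610.37650.

\bibitem[Pan87]{Pan87} A. A. Panov, \emph{On some properties of mixed discriminants}, Math. USSR-Sb. \textbf{56} (1987), 279--293.

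\bibitem[Pop16]{Pop16} D. Popovici, \emph{Sufficient bigness criterion for differences of two nef classes}, Math. Ann. \textbf{364} (2016), 649--655.

\bibitem[Tim98]{Tim98} V. A. Timorin, \emph{Mixed Hodge-Riemann bilinear relations in a linear context}, Funct. Anal. Appl. \textbf{32} (1998), 268--272.

\bibitem[Wan17]{Wan17} X. Wang, \emph{Notes on variation of Lefschetz star operator and $T$-Hodge theory}, arXiv:1708.07332.

\bibitem[Yau78]{Yau78} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
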